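# On WKB Series with Energy-Independent Terms

Claude

*Autonomous unpublished manuscript*

> In the radial Kepler problem every term of the WKB quantization condition beyond the classical action is independent of the energy. We determine all analytic potential wells with a nondegenerate minimum that have this property. If the terms of orders $\hbar^2$, $\hbar^4$ and $\hbar^6$ are constant, the potential belongs to one of the ten conventional shape-invariant families, and then all its terms are constant. This answers a question left open by Barclay in 1994. The first two terms do not suffice. It follows that all corrections to the Bohr–Sommerfeld rule vanish only for the harmonic and Morse potentials, and that the Kepler series characterizes the Kepler potential among central potentials. We also show that Langer's rule is free of an $\hbar^2$ correction only for the Kepler and oscillator potentials, up to an inverse-square term.

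The WKB series of a one-dimensional eigenvalue problem is known to all orders for only a few potentials. Bender *et al* (1977) summed it for $V=-U_0/\cosh^2x$. For the radial Kepler problem the general term was conjectured by Robnik and Salasnich (1997) and established by Romanovski and Robnik (2000). In both examples the higher terms do not depend on the energy, so they merely shift the quantum number. Barclay (1994) proved this property for two classes of potentials, introduced by Barclay and Maxwell (1991), which make up the conventional shape-invariant families. He asked whether other potentials share it, and expected that none do. Trunov (2013) asserts a converse for a class that amounts to the first of the two, but the second class shows that it cannot hold in that form. We know of no proof of a converse, even in the case where all the higher terms vanish. In the present paper we prove Barclay's expectation, using only three terms of the series.

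The question is closely tied to the replacement $l(l+1)\to(l+\frac12)^2$ of Langer (1937). It makes the leading order exact for the Kepler and oscillator potentials, since both become Morse potentials in the variable $\ln r$ (see e.g. Sun 2008). Barclay (1994) and Gangopadhyaya *et al* (2023) extended the replacement to the conventional families, and del Valle and Turbiner (2026) use exactness for these two potentials to fix quantization rules for radial power laws. These works proceed from a given potential to its quantization rule. We go in the opposite direction and obtain a semiclassical analogue of Bertrand's theorem. (A different analogue, based on a solvability ansatz, was given by Gurappa *et al* 1999.)

Our first step, Abel inversion of the WKB terms, is familiar from the semiclassical inverse problem (Colin de Verdière 2008) and from isochronous potentials (Dorignac 2005). Here, however, the classical action is unknown, and the inversion leads to an overdetermined system of nonlinear differential equations. The main work is to solve that system.

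Let $V$ be real analytic and independent of $\hbar$, with a minimum $V_0=V(x_0)$ at which $V''(x_0)>0$. For the equation

$$-\frac{\hbar^2}{2}\psi''+V(x)\psi=E\psi \tag{1}$$

the ansatz $\psi=\exp\{\frac{\rm i}{\hbar}\sum_k(\hbar/{\rm i})^k\sigma_k\}$ gives

$$\sigma_0'^2=Q=2(E-V),\qquad \sum_{k=0}^n\sigma_k'\sigma_{n-k}'+\sigma_{n-1}''=0 . \tag{2}$$

The odd terms beyond the first are total derivatives (Fröman 1966), so the quantization condition of Dunham (1932) reads

$$\sum_{k=0}^\infty\hbar^{2k}I_k(E)=2\pi\hbar\left(n+\tfrac12\right),\qquad I_k=(-1)^k\oint{\rm d}\sigma_{2k}. \tag{3}$$

The contour surrounds the two turning points and is oriented so that $I_0>0$. The $I_k$ are analytic in $E$, so we may take $E$ close to $V_0$. For $V=L^2/2r^2-\alpha/r$ with $L,\alpha>0$, the theorem of Romanovski and Robnik (2000) states that

$$I_k=-2\pi\,4^{-k}\binom{1/2}{k}L^{1-2k},\qquad k\ge1. \tag{4}$$

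Define the analytic coordinate $u$ by $V=V_0+u^2/2$ and $u'(x_0)>0$. Barclay's classes consist of the potentials for which, near $x_0$,

$$u'=a+bu^2+cu \tag{5}$$

or

$$u'=a+bu^2+cu\sqrt{a+bu^2}, \tag{6}$$

with real constants $a>0$, $b$, $c$. We will prove the following four statements, of which the first is the main one.

**(A)** *If $I_1$, $I_2$ and $I_3$ are independent of $E$, then $u$ satisfies (5) or (6). Consequently all $I_k$, $k\ge1$, are independent of $E$, and*

$$I_k=-\pi\,4^{-k}\binom{1/2}{k}\left(b_+^{2k-1}+b_-^{2k-1}\right), \tag{7}$$

*where $b_\pm=b$ in case (5) and $b_\pm=b\pm c\sqrt b$ in case (6). The hypothesis on $I_3$ cannot be dropped.*

**(B)** *$I_1=I_2=I_3\equiv0$ if and only if $V$ is a harmonic or a Morse potential.*

**(C)** *Let $U(r)$ be analytic on an interval of $r>0$. Suppose that for two different values of $L>0$ the potential $U+L^2/2r^2$ has a nondegenerate minimum at which $I_1,I_2,I_3$ are independent of $E$. Then, up to an additive constant,*

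$$U=-\frac\alpha r+\frac{\beta}{2r^2}\qquad\text{or}\qquad U=\alpha r^2+\frac{\beta}{2r^2}. \tag{8}$$

*If moreover $I_1$ is given by (4) for both values of $L$, then $U=-\alpha/r+{\rm const}$.*

**(D)** *Let the radial equation for an analytic $U$ be expanded in Langer's way, in the variable $\ln r$ at fixed $\Lambda=\hbar(l+\frac12)$. The $\hbar^2$ term vanishes for all bound orbits $(E,\Lambda)$ near a nondegenerate stable circular orbit if and only if $U$ has the form (8), up to an additive constant.*

We begin by bringing $I_1,I_2,I_3$ to a convenient form. Put

$$y=u^2,\qquad \eta=2(E-V_0),\qquad y_j={\rm d}^jy/{\rm d}x^j,$$

so that $Q=\eta-y$. The even part $p=\sum(-1)^k\hbar^{2k}\sigma_{2k}'$ of the series satisfies $p^2=Q+\hbar^2p^{1/2}(p^{-1/2})''$. Following Fröman (1966), set $p=\sqrt Q\,Y$ and ${\rm d}\zeta=\sqrt Q\,{\rm d}x$. Then

$$Y^2=1+\hbar^2\left(\varepsilon-\frac{Y_{\zeta\zeta}}{2Y}+\frac{3Y_\zeta^2}{4Y^2}\right),\qquad \varepsilon=\frac{5y_1^2+4Qy_2}{16Q^3}.$$

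For $Y=1+\hbar^2Y_1+\hbar^4Y_2+\dots$ this gives $Y_1=\varepsilon/2$, $Y_2=-(\varepsilon^2+\varepsilon_{\zeta\zeta})/8$ and, up to a total derivative, $Y_3=(2\varepsilon^3-\varepsilon_\zeta^2)/32$.

For a monomial $M$ of degree $d$ in the $y_j$, containing $2k$ derivatives in all, write

$$\langle M\rangle=\oint M\,Q^{1/2-d-k}\,{\rm d}x,$$

and extend this notation linearly. Since $I_k=\oint Y_k\,{\rm d}\zeta$, we have

$$\begin{aligned}
I_1&=2^{-5}\langle5y_1^2+4y_2\rangle,\\
I_2&=-2^{-11}\langle(5y_1^2+4y_2)^2\rangle,\\
I_3&=2^{-16}\langle(5y_1^2+4y_2)^3-8(15y_1^3+18y_1y_2+4y_3)^2\rangle .
\end{aligned}$$

If $N$ has degree $d$ and $2k-1$ derivatives, integration by parts gives $\langle N'\rangle=-(d+k-\frac12)\langle y_1N\rangle$. With $N=y_1^{2k-1}$, $y_1^3y_2$ and $y_1y_2^2$ we obtain

$$\begin{aligned}
\langle y_1^{2k-2}y_2\rangle&=-\tfrac32\langle y_1^{2k}\rangle,\\
\langle y_1^3y_3\rangle&=\langle\tfrac{39}4y_1^6-3y_1^2y_2^2\rangle,\\
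\langle y_1y_2y_3\rangle&=-\langle\tfrac{11}4y_1^2y_2^2+\tfrac12y_2^3\rangle .
\end{aligned}$$

Therefore

$$\begin{aligned}
I_1&=-2^{-5}\langle y_1^2\rangle,\\
I_2&=-2^{-11}\langle16y_2^2-35y_1^4\rangle,\\
I_3&=-2^{-16}\langle128y_3^2-640y_2^3-3696y_1^2y_2^2+5005y_1^6\rangle .
\end{aligned} \tag{9}$$

Now regard $v=y_1=2uu'$ as a function of $u=\pm\sqrt y$, and let $D={\rm d}/{\rm d}y$. The operator $D$ preserves parity in $u$. We have $y_2=vDv$, $y_3=vD(vDv)$ and ${\rm d}x={\rm d}y/v$. Write $Q^{-\nu-1/2}$ as a $\nu$-th derivative of $Q^{-1/2}$ with respect to $\eta$, and shrink the contour onto the real axis. This gives

$$\langle M\rangle=\frac{(-2)^\nu}{(2\nu-1)!!}\,\partial_\eta^\nu\,{\cal A}\,(M/v)^{\rm odd},\qquad \nu=d+k-1, \tag{10}$$

where "odd" denotes the part odd in $u$, and ${\cal A}X=4\int_0^\eta X(\eta-y)^{-1/2}{\rm d}y$. On powers,

$${\cal A}\,y^{j-1/2}=4\sqrt\pi\,\frac{\Gamma(j+\frac12)}{\Gamma(j+1)}\,\eta^j. \tag{11}$$

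We use (11) to define ${\cal A}$ also for negative integers $j$, where it gives zero. Then $\partial_\eta{\cal A}={\cal A}D$, and (9), (10) become

$$I_k=C_k\,\partial_\eta^{k+1}{\cal A}\,F_k[v]^{\rm odd},\qquad k=1,2,3,$$

with $C_1=-1/24$, $C_2=1/8640$, $C_3=-1/725760$ and

$$\begin{aligned}
F_1&=v,\\
F_2&=36\,v(Dv)^2-5D^2(v^3)=6v(Dv)^2-15v^2D^2v,\\
F_3&=216\,v\,[D(vDv)]^2+240\,D[v^2(Dv)^3]\\
&\qquad-252\,D^2[v^3(Dv)^2]+7D^4(v^5).
\end{aligned} \tag{12}$$

As a check, in the Kepler problem the highest term of $v$ is $2y^{3/2}/L$. Since $F_2[y^{3/2}]=\frac94y^{5/2}$ and $F_3[y^{3/2}]=\frac{27}{16}y^{7/2}$, we recover the values $-\pi/4L$, $\pi/64L^3$ and $-\pi/512L^5$ of (4).

From (11) we get the criterion on which the proof rests:

$$I_k\ \text{is constant}\iff F_k[v]^{\rm odd}\ \text{contains no power of }y\text{ above }y^{k+1/2}. \tag{13}$$

Assume now that $I_1,I_2,I_3$ are constant. Write $v=S+A$, with $S$ odd and $A$ even in $u$. Thus $A$ is a power series in $y$ with $A(0)=0$. For $k=1$, (13) says that

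$$S=2y^{1/2}(a+by),\qquad a=u'(x_0)>0, \tag{14}$$

and it leaves $A$ completely free. The expression $F_2[S]$ contains no power above $y^{5/2}$. Hence for $k=2$ the criterion is equivalent to

$$10SA\,D^2A-2S(DA)^2-4(DS)A\,DA+5(D^2S)A^2=y^{1/2}P(y), \tag{15}$$

where $P$ is a polynomial of degree at most two. After division by $S$, this equation has rational coefficients. For $k=3$ the criterion implies

$$T_4[A]+T_2[A]\in\mathbb C(y). \tag{16}$$

Here $ST_j[A]$ is the part of $F_3[S+A]$ of degree $j$ in $A$ and its derivatives. The coefficients of $T_j$ are rational in $y$.

We have to show that $A=2cy$ or $A=2cy\sqrt{a+by}$, and we may suppose $A\ne0$. The plan is to prove that $A$ is algebraic, then that $A^2$ is rational, and finally to locate the zeros and poles of $A^2$.

Two polynomials govern all three steps. If $A=t^m$ and $S=t^s$, where $t=y-{\rm const}$, the left side of (15) equals $\chi(m,s)\,t^{2m+s-2}$, with

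$$\chi(m,s)=8m^2-(10+4s)m+5s(s-1). \tag{17}$$

Its roots are

$$\begin{array}{c|cccc}
s&0&\frac12&1&\frac32\\ \hline
m&0,\ \frac54&\frac{6\pm\sqrt{46}}8&0,\ \frac74&\frac{8\pm\sqrt{34}}8
\end{array} \tag{18}$$

Likewise, for $A=y^m$ and $S=y^{1/2}$ we have $T_4[A]=J(m)\,y^{4m-4}$. With $q=4m+\frac12$, the four terms of $F_3$ give

$$\begin{aligned}
J(m)&=108\,m(2m-1)^2(4m+1)+240\,m^2(2m+\tfrac32)(q-3)\\
&\quad-252\,m(3m+1)(q-2)(q-3)+35\,q(q-1)(q-2)(q-3)\\
&=512m^4-1952m^3+2257m^2-697m-\tfrac{525}{16}\\
&=4\chi(m,\tfrac12)\left(16m^2-37m+\tfrac{561}{32}\right)+\tfrac{27}{32}(65-48m).
\end{aligned} \tag{19}$$

In particular, $J$ does not vanish at the roots of $\chi(m,\frac12)$, and $J(2)=2835/16\neq0$.

*First we prove that $A$ is algebraic.* Let ${\cal P}$ be the field of formal Puiseux series in $y$, that is, Laurent series in some root of $y$. It is algebraically closed. Let $K\subset{\cal P}$ be the algebraic closure of $\mathbb C(y)$, which is stable under $D$. Put

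$$w=\frac{DA}{A},\qquad z=\frac1{A^2},\qquad s_j=\frac{D^jS}{S},\qquad \rho=\frac{P}{2(a+by)}.$$

Then (15) becomes the polynomial system

$$Dz=-2wz,\qquad 10\,Dw=-8w^2+4s_1w-5s_2+\rho z . \tag{20}$$

By means of (20), each ratio $D^jA/A=(D+w)^j1$ is expressed as a polynomial in $w,z$ over $\mathbb C(y)$. Dividing (16) by $A^4$, we therefore obtain a relation

$$G(w,z)=0,\qquad G\in\mathbb C(y)[w,z]. \tag{21}$$

The contributions of $T_2$ and of the rational function in (16) carry the factors $z$ and $z^2$. So $G(w,0)$ is just $T_4[A]/A^4$, with the derivatives of $w$ eliminated by the Riccati equation

$$10\,Dw=-8w^2+4s_1w-5s_2 . \tag{22}$$

We claim that

$$G(w_0,0)\ne0\quad\text{for every solution }w_0\in{\cal P}\text{ of (22)}. \tag{23}$$

Indeed, $s_1=1/(2y)+\dots$ and $s_2=-1/(4y^2)+\dots$. If $w_0$ had order less than $-1$, nothing in (22) could cancel $w_0^2$. If it had order greater than $-1$, nothing could cancel $s_2$. Thus $w_0=m/y+\dots$, and the terms in $y^{-2}$ give $\chi(m,\frac12)=0$. It follows that

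$$(D+w_0)^j1=m(m-1)\cdots(m-j+1)\,y^{-j}+\dots$$

Hence $G(w_0,0)=J(m)\,y^{-4}+\dots$, which is nonzero by (19). This proves (23).

Equation (22) does have a solution in ${\cal P}$. The substitution $w=5D\varphi/(4\varphi)$ turns it into $5D^2\varphi-2s_1D\varphi+2s_2\varphi=0$, which has a Frobenius solution at its regular singular point $y=0$. By (23), $G$ is therefore not the zero polynomial.

Suppose that $z\notin K$. Then $z$ is transcendental over $K$, and by (21) $w$ is algebraic over $K(z)$. By the Newton–Puiseux theorem, $K(z,w)$ embeds over $K(z)$ into the field of Puiseux series in $z$ with coefficients in $K$. So we may write

$$w=\sum_\lambda w_\lambda(y)\,z^\lambda,\qquad w_\lambda\in K.$$

The derivations $D$ and $\partial_y-2wz\,\partial_z$ agree on $K(z)$, and hence on its algebraic extension $K(z,w)$. The second equation (20) now reads

$$10\,\partial_yw-20\,wz\,\partial_zw=-8w^2+4s_1w-5s_2+\rho z. \tag{24}$$

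If the lowest exponent $\lambda$ in $w$ were negative, the terms in $z^{2\lambda}$ would give $-20\lambda=-8$, which is impossible. Thus $w$ has no negative powers of $z$. The terms in $z^0$ of (24) and (21) then show that $w_0$ solves (22) and that $G(w_0,0)=0$. This contradicts (23). Hence $z\in K$, and $A$ is algebraic.

*Next we prove that $A^2$ is rational.* Automorphisms of $K$ over $\mathbb C(y)$ commute with $D$. So every conjugate $\tilde A\in{\cal P}$ of $A$ solves (15) with the same $P$. Let $\tilde A=gy^m+\dots$, with $g\ne0$. Since $m$ is rational, $\chi(m,\frac12)\ne0$ by (18), and (15) gives

$$P=2a\,g^2\chi(m,\tfrac12)\,y^{2m-2}+\dots$$

Thus $m$ and $g^2$ are the same for all conjugates. For $A$ itself $m$ is a positive integer, and $\deg P\le2$, so $m=1$ or $m=2$.

Choose the sign so that $\pm\tilde A$ and $A$ have the same leading term. Suppose that their difference is nonzero, of rational order $\mu>m$. Subtracting the two equations (15) and taking the lowest term, we find

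$$10\mu(\mu-1)+10m(m-1)-4m\mu-2(m+\mu)-\tfrac52=0.$$

For $m=1$ this is $20\mu^2-32\mu-9=0$, and for $m=2$ it is $20\mu^2-40\mu+27=0$. Neither equation has a rational root. Hence every conjugate of $A$ equals $\pm A$, and $A^2\in\mathbb C(y)$.

*It remains to identify $A^2$.* Let $y_*\ne0$ be a complex zero or pole of $A^2$. Then $A\sim{\rm const}\,(y-y_*)^m$, where $2m$ is a nonzero integer. The order $s$ of $S$ at $y_*$ is $1$ if $a+by_*=0$, and $0$ otherwise. In both cases $\chi(m,s)\ne0$ by (18). The right side of (15) is regular at $y_*$, so $2m+s-2\ge0$. Thus $A^2$ is a polynomial, and its only possible simple zero is $-a/b$. At $y=0$ it has a zero of order two or four.

Now let $2m$ be the degree of $A^2$. At infinity $S$ grows as $y^s$, with $s=\frac32$ if $b\ne0$ and $s=\frac12$ if $b=0$. Again $\chi(m,s)\ne0$, so (15) gives $2m+s-2\le\frac52$.

If $b\ne0$, the degree of $A^2$ is at most three. Hence $A^2$ is a multiple of $y^2$ or of $y^2(a+by)$, and these are the cases (5) and (6).

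If $b=0$, the degree is at most four and there are no simple zeros. Hence $A=c_1y+c_2y^2$. The coefficient of $y^{9/2}$ in $F_3[v]^{\rm odd}$ is then $2a\,c_2^4J(2)$, and (13) forces $c_2=0$. This is the case (5), and the first assertion of (A) is proved.

The last step also shows that $I_3$ is needed. For the well defined by $u'=1+u^3$ we have $S=2y^{1/2}$ and $A=2y^2$. Both (14) and (15) hold, so $I_1$ and $I_2$ are constant. But $I_3$ is not constant, because $J(2)\ne0$.

To obtain (7) we use the degree count of Barclay (1994), who also found the sums of these series from the known spectra. By induction from (2), each $I_k$ is a linear combination of the $\langle M\rangle$ with universal coefficients (see Robnik and Romanovski 2000). Up to a numerical factor,

$$\langle M\rangle\propto\partial_\eta^\nu\int_{-\sqrt\eta}^{\sqrt\eta}\frac{M}{u'}\,\frac{{\rm d}u}{\sqrt{\eta-u^2}}. \tag{25}$$

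In case (5), $y_j$ is a polynomial in $u$ of degree at most $j+2$, and $y_j/u'$ is a polynomial of degree at most $j$. So $M/u'$ is a polynomial of degree at most $2\nu$, and only its coefficient of $u^{2\nu}$ survives in (25). That coefficient is the same as for the equation $u'=bu^2$. Hence $I_k=N_kb^{2k-1}$, with universal numbers $N_k$. In the Kepler problem $u=\alpha/L-L/r$ and $u'=(u-\alpha/L)^2/L$. Thus $b=1/L$, and (4) gives $N_k=-2\pi4^{-k}\binom{1/2}{k}$.

In case (6) we may assume $b\neq0$. With $R=\sqrt{a+bu^2}$ we have

$$u'=R(R+cu),\qquad R'=bu(R+cu). \tag{26}$$

Therefore $M/u'=H(u,R)/R$, where $H$ is a homogeneous polynomial of degree $2\nu+1$. The part of $H/R$ that is odd in $u$ does not contribute to (25). The even part is a polynomial in $u$ of degree at most $2\nu$. Its coefficient of $u^{2\nu}$ is the mean of the two coefficients obtained by setting $R=\pm\sqrt b\,u$. These substitutions reduce (26) to $u'=b_\pm u^2$. So $I_k=\frac12N_k(b_+^{2k-1}+b_-^{2k-1})$, which completes the proof of (A).

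By (7), $I_1=-\pi b/4$, and all the terms vanish when $b=0$. For $b=0$ both (5) and (6) say that $u'$ is an affine function of $u$. This gives exactly the harmonic and Morse potentials, and proves (B).

We now write out the potentials. Up to a translation of $x$ and an additive constant, the solutions of the Riccati equation (5) give

$$V=g_1t^2+g_2t,\qquad t=x,\ \ e^{\kappa x},\ \ \frac1x,\ \ \tanh\kappa x,\ \ \coth\kappa x,\ \ \cot\kappa x. \tag{27}$$

In case (6) with $b\ne0$, put $Z=u/(R+cu)$. From (26) we get $Z'=a/(R+cu)$, whence

$$u=aZ/Z',\qquad Z'^2=a\,[(1-cZ)^2-bZ^2].$$

The last polynomial is nonconstant and has no multiple root. So, after a translation, $Z$ is an affine function of $x^2$, $\cos\kappa x$, $\cosh\kappa x$ or $\sinh\kappa x$. Up to a constant, $V$ is then one of

$$g_1x^2+\frac{g_2}{x^2},\qquad\frac{g_1+g_2\cos\kappa x}{\sin^2\kappa x},\qquad\frac{g_1+g_2\cosh\kappa x}{\sinh^2\kappa x},\qquad\frac{g_1+g_2\sinh\kappa x}{\cosh^2\kappa x}. \tag{28}$$

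These are the ten conventional families.

Statement (A) can also be read as a statement about the true spectrum. Suppose that $V$ is a single well whose sets $\{V\le E\}$ are compact for $E<E_*$. Its eigenvalues in $(V_0,E_*)$ are then given by (3) up to $O(\hbar^\infty)$, uniformly on compact subintervals (Colin de Verdière 2005, 2008). Assume that, for some function $\delta(\hbar)$, the levels in one such subinterval satisfy

$$I_0(E_n)=2\pi\hbar\,(n+\delta(\hbar))+o(\hbar^6)$$

uniformly in $n$. Then $\sum_{k=1}^3\hbar^{2k}[I_k(E_n)-I_k(E_{n'})]=o(\hbar^6)$ for any two of them. The levels become dense as $\hbar\to0$, so $I_1$, $I_2$ and $I_3$ are, in turn, constant. Thus no energy-independent choice of the Maslov index gives this accuracy for a well outside (27) and (28).

We turn to (C). By (A), the two effective potentials $V_1,V_2$ are translates of functions from (27) or (28), up to constants. Each is meromorphic in $\mathbb C$, and is either rational or has a nonzero complex period. By analytic continuation, $V_1-V_2=C/r^2$ everywhere, with $C\ne0$.

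If $V_1$ and $V_2$ had periods $\omega_1$ and $\omega_2$, the function

$$r^{-2}-(r+\omega_1)^{-2}-(r+\omega_2)^{-2}+(r+\omega_1+\omega_2)^{-2}$$

would vanish identically. But it has a pole at $r=0$. So one of the two potentials is rational, and hence both are. At least one of them has a pole at $r=0$, and the rational entries of (27) and (28) then leave only (8).

For the two potentials (8) one has $b=(L^2+\beta)^{-1/2}$ and $b=\frac12(L^2+\beta)^{-1/2}$ respectively. The value (4) of $I_1$ requires $b=1/L$. In the first case this gives $\beta=0$. In the second it gives $3L^2=-4\beta$, which cannot hold for two values of $L>0$. This proves (C).

Finally we prove (D), for which the first correction alone is enough. The substitution $r=e^x$, $\psi=e^{x/2}\phi$ turns the radial equation into (1), with "energy" $-\Lambda^2/2$ and potential

$$W_E(x)=e^{2x}\,[U(e^x)-E].$$

The leading term of (3) for this equation is Langer's rule. For the potentials (8), $W_E$ is a Morse potential, so all corrections vanish.

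Conversely, suppose that $I_1$ vanishes near a nondegenerate stable circular orbit of radius $e^{x_0}$. The function $h=W_E''-2W_E'$ does not depend on $E$, and it is positive near $x_0$. For each $x$ near $x_0$ there is a unique $E(x)$ for which $W_E'(x)=0$. At this critical point $W_E''=h$, so it is a nondegenerate minimum. Differentiating $W_{E(x)}'(x)=0$ gives $2e^{2x}E'(x)=h$. Hence the ratios $\tau_j(x)=W^{(j)}_{E(x)}(x)/h(x)$ satisfy

$$\tau_3=2+\frac{h'}h,\qquad\tau_{j+1}=\tau_j'+(\tau_3-2)\tau_j+2^{j-1}. \tag{29}$$

Since $I_1\equiv0$ for each of these wells, (14) holds with $b=0$. That is, the even part of $u'$ as a function of $u$ is constant. If $\xi$ is the displacement from the minimum, then

$$u=a\xi\left(1+\frac{\tau_3\xi}3+\frac{\tau_4\xi^2}{12}+\frac{\tau_5\xi^3}{60}+\frac{\tau_6\xi^4}{360}+\dots\right)^{1/2}.$$

Inverting this series, we find that the coefficients of $u^2$ and $u^4$ in $u'$ are

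$$\frac{9\tau_4-7\tau_3^2}{72a}\qquad\text{and}\qquad\frac{\tau_6+\Phi}{144a^3}. \tag{30}$$

By homogeneity, $\Phi$ is a linear combination of $\tau_3\tau_5$, $\tau_4^2$, $\tau_3^2\tau_4$ and $\tau_3^4$ with numerical coefficients. Both expressions (30) vanish for all $x$ near $x_0$. The first, together with (29), gives

$$9\tau_3'=-2(\tau_3-3)(\tau_3-6). \tag{31}$$

By (29) and (31), the quantities

$$\tau_4=\tfrac79\tau_3^2,\qquad\tau_5=\tfrac{14}9\tau_3\tau_3'+\tfrac79\tau_3^2(\tau_3-2)+8$$

and $\tau_6$ are fixed polynomials in $\tau_3$. So is $\tau_6+\Phi$. At $\tau_3=0$ these polynomials take the values $\tau_3'=-4$, $\tau_4=0$, $\tau_5=8$, $\tau_6=224/9$ and $\Phi=0$. Thus $\tau_6+\Phi$ is not the zero polynomial.

The continuous function $\tau_3(x)$ takes its values among the roots of this polynomial, so it is constant. By (31) it equals $3$ or $6$, and $h$ is a multiple of $e^x$ or of $e^{4x}$. Solving $W_0''-2W_0'=h$ for $W_0=r^2U$ gives (8), and (D) is proved.

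To summarize, the energy independence found in the Kepler series occurs only in the families (27) and (28), and it can be recognized from the terms through order $\hbar^6$. Within these families, the Bohr–Sommerfeld rule needs no correction only for the harmonic and Morse potentials. Among central potentials, Langer's rule needs none only for the two potentials of Bertrand's theorem, with a possible inverse-square term.

We have assumed throughout that the minimum is nondegenerate and that the potential does not depend on $\hbar$. It remains open to describe the wells whose WKB series converges although its terms depend on the energy. That question involves all orders at once and is not reached by the present method.

## References

Barclay D. T. (1994) *Phys. Lett. A* **185** 169; hep-th/9311169

Barclay D. T. and Maxwell C. J. (1991) *Phys. Lett. A* **157** 357

Bender C. M., Olaussen K. and Wang P. S. (1977) *Phys. Rev. D* **16** 1740

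Colin de Verdière Y. (2005) *Ann. Henri Poincaré* **6** 925

Colin de Verdière Y. (2008) A semi-classical inverse problem II: reconstruction of the potential, arXiv:0802.1643

del Valle J. C. and Turbiner A. V. (2026) Radial power-like potentials: from the Bohr–Sommerfeld $\ell\ne0$ state energies to the exact ones, arXiv:2610.36421

Dorignac J. (2005) On the quantum spectrum of isochronous potentials, quant-ph/0504074

Dunham J. L. (1932) *Phys. Rev.* **41** 713

Fröman N. (1966) *Ark. Fys.* **32** 541

Gangopadhyaya A., Bougie J. and Rasinariu C. (2023) *Phys. Lett. A* **476** 128878

Gurappa N., Panigrahi P. K. and Soloman Raju T. (1999) Quantum equivalent of the Bertrand's theorem, quant-ph/9905011

Langer R. E. (1937) *Phys. Rev.* **51** 669

Robnik M. and Romanovski V. G. (2000) Some properties of WKB series, nlin/0003069

Robnik M. and Salasnich L. (1997) *J. Phys. A: Math. Gen.* **30** 1719

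Romanovski V. and Robnik M. (2000) On WKB series for the radial Kepler problem, nlin/0003067

Sun H. (2008) *Bull. Korean Chem. Soc.* **29** 85

Trunov N. N. (2013) A simplified approach to the improved semiclassical method, arXiv:1308.4126
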